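\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\S}{\mathcal S}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nn}[1]{[\![#1]\!]}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We study the rate of propagation of chaos in the generalized Kac model of C\'ardenas, Pavlovi\'c and Warner, in which up to $M$ particles collide at once. For tensorized Schwartz data and non-degenerate collisions, we prove that the $s$-th marginal of the $N$-particle system stays within $C_\ve s^{1+\ve}/N$ of the tensorized Boltzmann solution in $L^1$, uniformly in time. The known $L^1$ bound, for binary collisions, is $Ce^{Ct}s^2/N$. For the standard collision laws we reach the optimal rate $s/N$, provided the datum is centered and lies between multiples of two Maxwellians with temperature ratio less than $2$. Counterexamples show that the constant $2$ cannot be increased, and that for general Schwartz data no factor $s^{o(1)}$ can replace $s^\ve$.
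\end{abstract}

\title[Sharp uniform-in-time chaos for the generalized Kac model]{Sharp uniform-in-time propagation of chaos for a Kac model with higher-order collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper determines how many particles of a Kac-type gas remain independent for all times. We work with the model of E. C\'ardenas, N. Pavlovi\'c and W. Warner \cite{CPW}, which extends M. Kac's binary model \cite{Kac} and leads to the Boltzmann equation
\begin{equation}\label{boltz}
\partial_tf=Q(f):=\beta_1Q_1(f)+\dots+\beta_MQ_M(f),\qquad \beta_K\ge0,\quad \textstyle\sum_K\beta_K=1 .
\end{equation}
Theorem 2.3 of \cite{CPW} states that, for chaotic data and fixed $s$ and $t$, the marginal $f_N^{(s)}(t)$ converges weakly to $f_t^{\otimes s}$. The question of a rate is left open there.

For binary collisions and tensorized data, the work of C. Graham and S. M\'el\'eard \cite{GM} and of T. Paul, M. Pulvirenti and S. Simonella \cite{PPS1} gives
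\begin{equation}\label{old}
\|f_N^{(s)}(t)-f_t^{\otimes s}\|_{L^1}\le Ce^{Ct}s^2/N .
\end{equation}
This is informative when $s\ll\sqrt N$ and $t\lesssim\log N$. In \cite{PPS2}, in a grand canonical setting with $L^1$ data, the threshold $\sqrt N$ (the \emph{size of chaos}) is expected to be optimal.

Estimates that are uniform in time are known in weaker distances and with slower rates. S. Mischler and C. Mouhot \cite{MM} obtained a small power of $1/N$ for Maxwell molecules. R. Cortez and J. Fontbona \cite{CF} obtained almost $N^{-1/3}$ for the squared Wasserstein distance of the empirical measure; see also \cite{Cor}. These works allow rougher data than ours, and \cite{MM,CF} cover kernels without cut-off. More recently, cumulants of the energies in Kac's model were controlled in \cite{LV}, and the uniform rate $N^{-1/2+\ve}$ for the normalized entropy was proved for the Landau analogue in \cite{FLW}.

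The rate $s/N$ is known in two neighbouring settings: at equilibrium, by the theorem of P. Diaconis and D. Freedman on marginals of spheres \cite{DF}, and for mean-field diffusions, by the work of D. Lacker and L. Le Flem \cite{La,LL}. To our knowledge it has not been obtained for Kac's dynamics, even for binary collisions on a bounded time interval.

\subsection{Higher-order collisions}
Fix $d\ge1$ and $M\ge2$. Orders $K$ with $\beta_K=0$ are ignored throughout. A collision of order $K$ is a random linear map $T_K$ of $\R^{dK}$, which we view as a $K\times K$ array of $d\times d$ blocks. We always make the assumptions of \cite{CPW}.

\begin{hypothesis}
For all $K$, all $V\in\R^{dK}$ and all permutations $\sigma$ of the $K$ velocities:
\begin{itemize}
\item[\textbf{(H1)}] $T_K$ is orthogonal.
\item[\textbf{(H2)}] $T_K^{-1}V$ has the law of $T_KV$.
\item[\textbf{(H3)}] $\sigma T_K\sigma^{-1}V$ has the law of $T_KV$.
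\end{itemize}
\end{hypothesis}

Put $\bar T_Kg=\E[g\circ T_K]$, and let $\Tr_{j,\dots,K}$ denote integration in $v_j,\dots,v_K$. The collision operators are
\[
Q_K(f)=K\,\Tr_{2,\dots,K}h_K,\qquad h_K:=\bar T_Kf^{\otimes K}-f^{\otimes K}.
\]
Replacing $T_K$ by $\sigma T_K^{\pm1}\sigma^{-1}$, with a uniformly random permutation and sign, does not change $\bar T_K$. We therefore assume that the law of the matrix $T_K$ is itself invariant under these operations.

\subsection{Generalized Kac Model}
Let $N\ge M$, and let $\I(K)$ be the set of the $(N)_K=N!/(N-K)!$ tuples of $K$ distinct indices in $\{1,\dots,N\}$. Write $\bar T_I$ for $\bar T_K$ acting on the velocities labelled by $I$. The Master equation is
\begin{equation}\label{master}
\partial_tf_N=\Omega f_N,\qquad f_N(0)=f_0^{\otimes N},\qquad
\Omega=\sum_{K=1}^M\beta_K\frac{N}{(N)_K}\sum_{I\in\I(K)}(\bar T_I-1).
\end{equation}
Each particle collides at rate $\alpha=\sum_KK\beta_K$. If $f_t$ solves \eqref{boltz} with datum $f_0$, the quantity to be estimated is
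\[
\Delta_{N,s}(t):=\Tr_{s+1,\dots,N}f_N(t)-f_t^{\otimes s},\qquad 1\le s\le N .
\]

\subsection{Our results in brief}
We prove three theorems.

\smallskip
\textit{(1) Size of chaos.} For every Schwartz datum, $\sup_t\|\Delta_{N,s}(t)\|_{L^1}\le C_\ve s^{1+\ve}/N$. Thus $N^{1-\ve}$ particles stay independent for all times (Theorem \ref{thm1}).

\smallskip
\textit{(2) The optimal rate.} For centered data between two Maxwellians with temperature ratio less than $2$, the supremum is at most $Cs/N$, and in general it is at least $cs/N$ (Theorem \ref{thm2}).

\smallskip
\textit{(3) Sharpness.} The bound $Cs/N$ is false for general Schwartz data, already in Kac's original model. Neither the loss in (1) nor the ratio in (2) can be improved (Theorem \ref{thm3}).

\smallskip
Some comments on the method follow.
\begin{enumerate}
\item \textit{Why $s$ and not $s^2$?} Each of the $s^2$ pairs of observed particles contributes an error of order $1/N$. These errors have vanishing marginals, so their squares add up. This requires square integrability with respect to $f_t\otimes f_t$, which is where the tails of $f_0$ enter.
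\item \textit{Why is there no growth in time?} Given the collisions, the observed velocities are a projection of rank $ds$ of the earlier ones. Our estimate for such projections does not depend on the number of collisions. We need no mixing property of the $N$-particle system.
\item \textit{Which ideas come from earlier work?} Testing the defect of $f_t^{\otimes N}$ against a backward observable is the starting point of the duality method of Bresch, Duerinckx and Jabin \cite{BDJ}. Modifying a vector field along the fibres of a projection is inspired by Artstein, Ball, Barthe and Naor \cite{ABBN}. We also use the trees of Wild and McKean \cite{Wild,McK}, the backward clusters of \cite{GM}, decoupling \cite{dG}, and the Fourier metrics of \cite{GTW}. The spreading argument in Lemma \ref{tails} is in the spirit of Pulvirenti and Wennberg \cite{PW}.
\end{enumerate}

\noindent\textit{Organization of the paper.}
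Section \ref{s:main} states the results and Section \ref{s:app} checks their hypotheses on examples. Section \ref{s:master} gives a formula for $\Delta_{N,s}$, and Section \ref{s:proj} contains the projection estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{s:proof}, and Theorem \ref{thm3} in Section \ref{s:counter}. Section \ref{s:reg} supplies the bounds on the Boltzmann equation.

\section{Main Results}\label{s:main}

\subsection{The functional framework}
We write $\S$ for the Schwartz space and $\|\cdot\|_*$ for a continuous seminorm on $\S$, which may change from line to line. The centered Maxwellian with covariance $\theta\,\Id$ is $\gamma_\theta$, and $A_\#G$ is the image of a signed measure $G$ under a map $A$. Constants never depend on $N$ or $s$. They do not depend on $t$ unless we say so.

We often use the following consequence of the Gagliardo--Nirenberg inequality. If $u$ ranges over a set of functions on a unit cube $B$ whose derivatives of each order are uniformly bounded, then
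\begin{equation}\label{interp}
\sup_B|\nabla^ju|\le C_{j,\ve}\|u\|_{L^1(B)}^{1-\ve}\qquad(j\ge0,\ 0<\ve<1).
\end{equation}
In particular, on bounded subsets of $\S$ we have $\|u\|_*\le C\|u\|_{L^\infty}^{1/2}$.

\subsection{The Boltzmann Equation}
Consider matrices $A=(A_1,\dots,A_n)$ made of $d\times d$ blocks, starting from $A=\Id$. A collision of order $K$ replaces one block $A_\ell$ by the $K$ blocks $A_\ell(T_K)_{1j}$, using an independent copy of $T_K$. This preserves the identity $AA^{\mathsf T}=\Id$.

A \emph{tree} $\Gamma$ is a finite list of such instructions, each naming a block and an order. It defines a random matrix $A_\Gamma$, with $n$ blocks say, and the operator $Q_\Gamma(g)=\E[(A_\Gamma)_\#g^{\otimes n}]$.

If every block undergoes collisions of order $K$ at rate $K\beta_K$, we obtain a branching process $A(u)$ with $n(u)$ blocks. Iterating Duhamel's formula gives the Wild--McKean representation
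\begin{equation}\label{wild}
f_{t+u}=\E\big[A(u)_\#f_t^{\otimes n(u)}\big],
\end{equation}
which also defines the flow on probability measures.

The two conditions below are assumed only where stated. The first says that a moving particle can share its energy. The second says that two particles can hand almost all their energy to one.

\begin{hypothesis}\leavevmode
\begin{itemize}
\item[\textbf{(H4)}] For each $\xi\in\R^d\setminus\{0\}$ there is $K$ such that, with positive probability, at least two of the velocities in $T_K(\xi,0,\dots,0)$ are non-zero.
\item[\textbf{(H5)}] If $x,y,u\in\R^d$ and $|u|^2<|x|^2+|y|^2$, then some matrix in the support of some $A_\Gamma$ has two blocks $A_i,A_j$, $i\ne j$, with $A_ix+A_jy=u$ and operator norm $\|(A_i,A_j)\|<1$.
\end{itemize}
\end{hypothesis}

The next statement is of a standard type and is proved in Section \ref{s:reg}.

\begin{proposition}\label{reg}
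Assume \textbf{(H1)--(H4)} and let $f_0\in\S$ be a probability density. Then $f_t$ and each of its time derivatives are bounded in $\S$, uniformly in $t\ge0$. Moreover $\|h_K(t)\|_*\le Ce^{-ct}$ for every $K$ and every seminorm.
\end{proposition}

\subsection{Propagation of chaos}

\begin{theorem}[Size of chaos]\label{thm1}
Assume \textbf{(H1)--(H4)} and let $f_0\in\S$ be a probability density. For every $\ve>0$ there is $C_\ve$ such that
\[
\sup_{t\ge0}\|\Delta_{N,s}(t)\|_{L^1}\le C_\ve\frac{s^{1+\ve}}N\qquad\text{for all }N\ge M,\ 1\le s\le N .
\]
\end{theorem}

\begin{theorem}[The optimal rate]\label{thm2}
Assume \textbf{(H1)--(H5)}. Let $f_0\in\S$ be a probability density with mean zero such that, for some $c_0,C_0>0$,
\begin{equation}\label{trap}
c_0\gamma_{\theta_-}\le f_0\le C_0\gamma_{\theta_+},
\end{equation}
where $\theta_+<2\theta_-$.
\begin{itemize}
\item[(a)] For all $N\ge M$ and $1\le s\le N$, we have $\sup_{t\ge0}\|\Delta_{N,s}(t)\|_{L^1}\le Cs/N$.
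\item[(b)] If $\int|v|^4Q(f_0)\,dv\ne0$, there are $t,c,N_0>0$ such that $\|\Delta_{N,s}(t)\|_{L^1}\ge cs/N$ for all $N\ge N_0$ and $2\le s\le N$.
\end{itemize}
\end{theorem}

\begin{theorem}[Sharpness]\label{thm3}
Consider Kac's model: $d=1$, $\beta_2=1$, and $T_2$ is a uniformly random rotation. It satisfies \textbf{(H1)--(H5)}.
\begin{itemize}
\item[(a)] Let $t>0$, and let $g$ be a positive function with $g(s)s^{-\ve}\to0$ for every $\ve>0$. There is an even probability density $f_0\in\S$ with
$\displaystyle\sup_{N,s}\frac{N}{s\,g(s)}\|\Delta_{N,s}(t)\|_{L^1}=\infty$.
\item[(b)] Let $\theta_+>2\theta_->0$. There is an even probability density $f_0\in\S$ satisfying \eqref{trap} with
$\displaystyle\sup_{N,s,t}\frac Ns\|\Delta_{N,s}(t)\|_{L^1}=\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
The constant in Theorem \ref{thm1} is uniform for $f_0$ in a bounded subset of $\S$. By linearity, the same rate holds from the BBGKY to the Boltzmann hierarchy for mixtures $\int f_0^{\otimes N}\,\pi(df_0)$ over such a set. Without \textbf{(H4)}, the proof gives Theorem \ref{thm1} on bounded time intervals.
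\end{remark}

\begin{remark}
Our data are more special than those of \cite{CPW}, whose marginals may converge arbitrarily slowly at $t=0$. We do not decide the borderline case $\theta_+=2\theta_-$.
\end{remark}

\section{Applications}\label{s:app}

We check the new hypotheses for the three examples of \cite[Section 3]{CPW}. In each of them \textbf{(H4)} holds as soon as the scattering angle has a density, because the first two velocities in $T_K(\xi,0,\dots,0)$ are then almost surely non-zero. For \textbf{(H5)} we assume that this density is positive. Both conditions persist when collisions of other orders are added.

\smallskip
\noindent\textit{(1) Kac's model and (2) symmetric collisions of order $K\ge2$.}
Here $T_K$ is a rotation of $\R^2$, or a reflection $\Id-2\omega\omega^{\mathsf T}$ with $\omega$ a unit vector of $\R^{dK}$. Write $u=\lambda u'$ with $|u'|^2=|x|^2+|y|^2$ and $0\le\lambda<1$. One collision maps $(x,y,0,\dots)$ to $(u',0,\dots)$. Moreover $\lambda\,\Id$ is a product of $d$ blocks $(T_K)_{11}$, each contracting one coordinate axis. Composing these collisions gives \textbf{(H5)}.

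\smallskip
\noindent\textit{(3) Binary collisions of Maxwell molecules, $d\ge2$.}
Here $v_1^*=v_1+\langle\omega,v_2-v_1\rangle\omega$, so the blocks $(T_2)_{11}$ are the orthogonal projections onto hyperplanes. Such a projection can turn a vector by any angle $\phi\le\pi/2$ in any plane containing it, while multiplying its length by $\cos\phi$. Many small turns reach any direction with an arbitrarily small loss of length. A turn followed by the opposite turn shortens a vector by any desired factor.

Hence, if $|x'|<|x|$, a product $B$ of such blocks maps $x$ to $x'$. We can arrange $\|B\|<1$ by starting with $d$ projections whose normals are linearly independent and almost orthogonal to $x$.

Now map $x$ and $y$ in this way to orthogonal vectors $x',y'$ with $|x'|^2+|y'|^2>|u|^2$. A collision with $\omega\perp x'$ and $y'\in\R\omega$ produces $x'+y'$. A last product $B$ with $\|B\|<1$ maps this vector to $u$.

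\section{The Master equation}\label{s:master}

Given a probability density $f$, a function $u$ of $k$ velocities and $I=(i_1,\dots,i_k)\in\I(k)$, we write
\[
[u]_I(V):=u(v_{i_1},\dots,v_{i_k})\prod_{j\notin I}f(v_j).
\]
Let $\mathsf E\psi=f\int\psi$. With $f=f_t$, define
\[
w_{K,k}=(1-\mathsf E)^{\otimes k}\,\Tr_{k+1,\dots,K}h_K,\qquad w_k=\sum_{K\ge k}\beta_K\binom Kk w_{K,k}.
\]
The function $w_k$ is symmetric and has zero integral in each velocity. Under the assumptions of Proposition \ref{reg}, it decays exponentially in $\S$.

\begin{lemma}\label{duhamel}
We have
\[
f_N(t)-f_t^{\otimes N}=\int_0^te^{(t-\tau)\Omega}\mathcal R_\tau\,d\tau,\qquad
\mathcal R_\tau:=\sum_{k=2}^M\frac N{(N)_k}\sum_{I\in\I(k)}[w_k(\tau)]_I ,
\]
where the brackets are taken with $f=f_\tau$.
\end{lemma}

\begin{proof}
Apply $1=\mathsf E+(1-\mathsf E)$ in each variable of the symmetric function $h_K$. This gives
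\[
h_K=\sum_{B\subset\{1,\dots,K\}}w_{K,|B|}(v_B)\prod_{j\notin B}f(v_j),\qquad w_{K,0}=0,\qquad Kw_{K,1}=Q_K(f).
\]
Since $(\bar T_I-1)f^{\otimes N}=[h_K]_I$, averaging over $I$ yields $\Omega f_\tau^{\otimes N}=\sum_i[Q(f_\tau)]_i+\mathcal R_\tau$. The first sum equals $\partial_\tau f_\tau^{\otimes N}$, and Duhamel's formula concludes the proof.
\end{proof}

Collisions occur at total rate $N$. If $O$ is the product of the collision matrices in a time interval of length $u$, then $e^{u\Omega}G=\E[O_\#G]$.

For an orthogonal projection $P$, let $\|G\|_P$ be the total variation norm of $P_\#G$. Let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and put $\mathbf e_a=(e_a,\dots,e_a)\in\R^{dN}$.

\begin{lemma}\label{randomP}
For each $u\ge0$ there is a random orthogonal projection $P$ of rank $ds$ such that
\begin{equation}\label{P}
\E|P\mathbf e_a|^2=s\qquad(1\le a\le d)
\end{equation}
and $\|\Tr_{s+1,\dots,N}e^{u\Omega}G\|_{L^1}\le\E\|G\|_P$ for all $G\in L^1$.
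\end{lemma}

\begin{proof}
Let $\pi$ retain the first $s$ velocities, and put $P=(\pi O)^{\mathsf T}\pi O$. The inequality follows from $\pi O=\pi OP$. The $N$ velocities in $O\mathbf e_a$ are exchangeable and have total energy $N$. Hence $\E|P\mathbf e_a|^2=\E|\pi O\mathbf e_a|^2=s$.
\end{proof}

For the lower bounds we also need the \emph{backward cluster}. Start from $\{1,\dots,s\}$ and read the collisions in reverse order. Whenever a collision involves a member of the current set, add all its participants to the set.

Let $D$ consist of the participants of these collisions, and put $J=\{1,\dots,s\}\setminus D$. The particles in $J$ never collide, and the other observed velocities depend only on $V_D$. The growth of the cluster is dominated by that of $s$ independent copies of $n(u)$. In particular,
\begin{equation}\label{cluster}
\E|D|\le Cus\qquad(0\le u\le1).
\end{equation}

\section{Projection estimates}\label{s:proj}

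In this section $f$ ranges over a bounded subset of $\S$ consisting of probability densities. Constants and seminorms are uniform in $f$, in the number of particles and in the projections. We write $\nabla_y=y\cdot\nabla$, and $\partial_{i,a}$ for the derivative in the coordinate $v_i^a$.

\subsection{Derivatives and primitives}
Let $m(v)$ be the supremum of $|\nabla^2f|$ on the unit ball around $v$. Since $f\ge0$, Taylor's formula gives $|\nabla f|\le f/h+hm/2$ for $0<h\le1$. Optimizing in $h$ yields Glaeser's inequality $|\nabla f|^2\le Cf(f+m)$. Thus $\rho=\nabla f/f$ is centered and bounded in $L^2(f)$.

\begin{lemma}\label{deriv}
Fix $k,n\ge0$. For $u\in\S(\R^{dk})$, $I\in\I(k)$, $y_1,\dots,y_n\in\R^{dN}$ and any orthogonal projection $P$,
\[
\|\nabla_{y_1}\cdots\nabla_{y_n}[u]_I\|_P\le\|u\|_*\prod_j|Py_j| .
\]
\end{lemma}

\begin{proof}
We have $\nabla_y(\vp\circ P)=\nabla_{Py}(\vp\circ P)$, so it suffices to treat $P=\Id$. By polarization and the Leibniz rule, we need only show that $\|\nabla_y^nf^{\otimes N}\|_{L^1}\le C_n$ when $y=(y^1,\dots,y^N)$ has norm at most $1$.

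Expand
\[
\nabla_y^nf^{\otimes N}=n!\sum_{m_1+\dots+m_N=n}\ \prod_i\frac{(y^i\cdot\nabla)^{m_i}f(v_i)}{m_i!}.
\]
Fix the set $B=\{i:m_i\ge2\}$ and the orders $m_i$, $i\in B$. The sum over the other orders is $\prod_{i\notin B}f(v_i)$ times an elementary symmetric polynomial, of degree at most $n$, in the variables $y^i\cdot\rho(v_i)$. These are independent and centered, so the polynomial is bounded in $L^2$ by orthogonality. The factors with $i\in B$ have $L^1$ norm at most $C|y^i|^2$. Summing over $B$ and the orders on $B$ gives at most $C\sum_{j\le n/2}(\sum_i|y^i|^2)^j\le C$.
\end{proof}

There is a cube of fixed size, at bounded distance from the origin, on which $f\ge c$. Choose $\chi=\eta_1\otimes\dots\otimes\eta_d$ supported in this cube, where the $\eta_a$ are translates of a fixed smooth bump of integral $1$. Put
\[
\mathsf M_a\psi=\eta_a(v^a)\int\psi\,dv^a,\qquad H_a\psi=\int_{-\infty}^{v^a}(1-\mathsf M_a)\mathsf M_1\cdots\mathsf M_{a-1}\psi .
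\]
The operator $H=(H_1,\dots,H_d)$ is continuous on $\S$, and $\psi=\chi\int\psi+\dv H\psi$. Iterating this identity $n$ times gives
\begin{equation}\label{taylor}
\psi=\sum_{|\nu|<n}c_\nu(\psi)\,\partial^\nu\chi+R_n\psi,\qquad R_n\psi=\sum_{|\nu|=n}\partial^\nu H_\nu\psi,
\end{equation}
with each $H_\nu$ continuous on $\S$. Testing against monomials shows that $c_\nu(\psi)$ is a combination, with bounded coefficients, of the moments of $\psi$ of order at most $|\nu|$.

Call $\psi$ \emph{neutral} if $\int\psi=0$ and $\int v\psi=0$. In that case $\psi=\dv H\psi=R_2\psi$ and $\int H\psi=0$. Derivatives of neutral functions are neutral.

Let $\lambda_j=\operatorname{tr}P_{jj}\le d$, so that $\sum_j\lambda_j=\operatorname{rank}P$. Applying Lemma \ref{deriv} to coordinate vectors, with $R_n$ acting on the first velocity, we get
\begin{equation}\label{lev}
\|[R_nu]_{jI}\|_P\le\lambda_j^{n/2}\|u\|_* .
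\end{equation}
In particular $\|[u]_{jI}\|_P\le\lambda_j\|u\|_*$ if $u$ is neutral in its first velocity.

\subsection{Reduction to one-particle operators}
To an orthogonal projection $P'$ of rank at most $ds$ in some $\R^{dN'}$, we associate the operator
\[
L\psi=P'_\#\sum_{i=1}^{N'}[\psi]_i .
\]
We write $\|\cdot\|_1$ for the total variation norm. For $p>1$, $\|L\psi\|_p$ is the $L^p$ norm of the density of $L\psi$ with respect to $P'_\#f^{\otimes N'}$. On densities $P'_\#$ acts as a conditional expectation, so it contracts these norms.

Let $x,y$ denote single velocities and $Z$ the remaining ones, if there are any. Define
\begin{gather*}
\C_1(u)=\sup_L\int\|Lu(\cdot,Z)\|_1\,dZ,\qquad
\C_2(u)=\sup_{L_1,L_2}\int\|(L_1\otimes L_2)u(\cdot,\cdot,Z)\|_1\,dZ,\\
\nn u_p=\int\Big(\iint\frac{|u(x,y,Z)|^p}{(f(x)f(y))^{p-1}}\,dx\,dy\Big)^{1/p}dZ\qquad(0/0:=0).
\end{gather*}

Let $w(x,y,Z)$ be a symmetric Schwartz function of $k$ velocities, $2\le k\le M$, with zero integral in each of them. If $\int\psi=0$, then $\Pi\psi=\psi+\nabla f\cdot\int v\psi$ is neutral. Put
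\[
w^\circ=\Pi_x\Pi_yw,\qquad u_a=\Pi_y\int x^aw\,dx,\qquad u_{ab}=\iint x^ay^bw\,dx\,dy .
\]
Then
\begin{equation}\label{split}
w=w^\circ-\sum_a\big(\partial_af(x)u_a(y,Z)+\partial_af(y)u_a(x,Z)\big)+\sum_{a,b}\partial_af(x)\partial_bf(y)u_{ab}(Z).
\end{equation}
H\"older's inequality and the bound on $\rho$ give
\begin{equation}\label{holder}
\nn{w^\circ}_p+\nn{f\otimes u_a}_p\le C\nn w_p\qquad(1<p\le2).
\end{equation}

\begin{lemma}\label{reduce}
If $P$ is a random orthogonal projection of rank $ds$ satisfying \eqref{P}, then
\[
\E\Big\|\sum_{I\in\I(k)}[w]_I\Big\|_P\le CN^{k-2}\Big(\C_2(w^\circ)+\sqrt s\sum_a\C_1(u_a)+s\|w\|_*\Big).
\]
\end{lemma}

\begin{proof}
Choose $I\in\I(k-2)$ uniformly and independently of $P$. We must bound $\E\|\sum_{i\ne j}[w]_{ijI}\|_P$ by the quantity in parentheses. Here and below $i$ and $j$ run over the complement of $I$.

Let $y_a$ be the vector $\mathbf e_a$ with its entries in $I$ set to zero, and let $z_a=Py_a$. Then $|z_a-P\mathbf e_a|\le\sqrt k$. Also $N^{-1}\sum_l|(P\mathbf e_a)_l|\le1$ by the Cauchy--Schwarz inequality. Hence
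\begin{equation}\label{z}
\E|z_a|^2\le Cs,\qquad \E\sum_{l\in I}|(z_a)_l|\le C .
\end{equation}
We treat the terms of \eqref{split} in turn.

\smallskip
\textit{Step One: the neutral term.}
Assign each index outside $I$ to $G_1$ or $G_2$ by a fair coin. Then $\sum_{i\ne j}$ is four times the average of $\sum_{i\in G_1,\,j\in G_2}$.

Let $P_m$ be the orthogonal projection of $\R^{dG_m}$ whose kernel is $\ker P\cap\R^{dG_m}$. Its rank is at most $ds$, and $PV$ is a function of $(V_I,P_1V_{G_1},P_2V_{G_2})$. The image of $\sum_{i\in G_1,\,j\in G_2}[w^\circ]_{ijI}$ under this last map is $(L_1\otimes L_2)w^\circ$. So this term contributes at most $4\C_2(w^\circ)$.

\smallskip
\textit{Step Two: the mixed terms.}
They are of the form $\sum_j(\nabla_{y_a}-\partial_{j,a})[u_a]_{jI}$. Replacing $y_a$ by $z=z_a$ does not change the image under $P$, and produces
\[
\sum_{i\ne j}z_i\cdot\rho(v_i)[u_a]_{jI}+\sum_j\Big((z_j-e_a)\cdot\nabla_{v_j}+\sum_{l\in I}z_l\cdot\nabla_{v_l}\Big)[u_a]_{jI}.
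\]
Decouple the first sum as in Step One. Since $\sum_{i\in G_1}z_i\cdot\rho(v_i)$ has $L^2$ norm at most $C|z|$, this sum contributes at most $C|z|\,\C_1(u_a)$.

All first derivatives of $u_a$ are neutral in the first velocity. By \eqref{lev}, the second sum contributes at most
\[
\|w\|_*\sum_j\lambda_j\Big(1+|z_j|+\sum_{l\in I}|z_l|\Big)\le\|w\|_*\Big(s+\sqrt s\,|z|+s\sum_{l\in I}|z_l|\Big).
\]

\textit{Step Three: the last term.}
It is a sum over $a,b$ of $\nabla_{y_a}\nabla_{y_b}[u_{ab}]_I-\sum_i\partial_{i,a}\partial_{i,b}[u_{ab}]_I$. By Lemma \ref{deriv}, each contributes at most $(|z_a||z_b|+s)\|w\|_*$.

Taking expectations and using \eqref{z} completes the proof.
\end{proof}

\subsection{The one-particle operators}
Write $\HH\psi=(H\psi,\nabla H\psi)$. In the next two lemmas, $u$ is a Schwartz function. It is neutral in its first velocity in the bounds for $\C_1$, and in each of its first two velocities in the bounds for $\C_2$.

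\begin{lemma}\label{L2}
We have
$\ \C_1(u)\le C\sqrt s\,\nn{f\otimes\HH u}_2\ $ and $\ \C_2(u)\le Cs\,\nn{(\HH\otimes\HH)u}_2$.
\end{lemma}

\begin{proof}
Let $\psi=\dv U$ with $U\in\S$ and $\int U=0$. Then $\sum_i[\psi]_i$ is the divergence of the field $\mathbf U=([U]_i)_i$. The gradient of $\vp\circ P'$ lies in the range of $P'$, so we may replace $\mathbf U$ by $P'\mathbf U$. This gives $L\psi=\mathcal K(U,\nabla U)$, where
\[
\mathcal K(U,U'):=P'_\#\Big(\sum_i[\operatorname{tr}(P'_{ii}U')]_i+\sum_{i\ne j}\rho(v_j)\cdot P'_{ji}[U]_i\Big).
\]
Suppose that $U$ and $U'$ have zero integral. After division by $f^{\otimes N'}$, terms with different index sets are orthogonal in $L^2(f^{\otimes N'})$. The squared Hilbert--Schmidt norms of the blocks $P'_{ij}$ add up to $\operatorname{rank}P'\le ds$. Therefore
\begin{equation}\label{K}
\|\mathcal K(U,U')\|_2^2\le Cs\int\frac{|U|^2+|U'|^2}f .
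\end{equation}
On neutral functions $L=\mathcal K\HH$, which gives the first bound. The second follows from $L_1\otimes L_2=(\mathcal K_1\otimes\mathcal K_2)(\HH\otimes\HH)$, since norms of operators between Hilbert spaces multiply under tensor products.
\end{proof}

The primitive $H\psi$ need not be small where $f$ is small. The next lemma avoids it, at the cost of a small power of $s$.

\begin{lemma}\label{Lp}
Let $1<p<2$, $\kappa>0$ and $\sigma=s^{(1+\kappa)/p}$. Then
\[
\C_1(u)\le C\sigma\nn{f\otimes u}_p+\|u\|_*,\qquad \C_2(u)\le C\sigma^2\nn u_p+s\|u\|_* .
\]
\end{lemma}

\begin{proof}
Fix $n$ with $\kappa(n/2-1)\ge1$, and put $\lambda_i=\operatorname{tr}P'_{ii}$. For any $\psi\in\S$ define
\[
L'\psi=\sum_{2\le|\nu|<n}c_\nu(\psi)L\partial^\nu\chi+P'_\#\sum_{\lambda_i>s^{-\kappa}}[R_n\psi]_i,\qquad
L''\psi=P'_\#\sum_{\lambda_i\le s^{-\kappa}}[R_n\psi]_i .
\]
By \eqref{taylor}, $L=L'+L''$ on neutral functions. By \eqref{lev},
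\begin{equation}\label{small}
\|L''\psi\|_1\le\|\psi\|_*,\qquad\|L'\psi\|_1\le s\|\psi\|_* .
\end{equation}

For $|\nu|\ge2$, the function $\partial^\nu\chi$ is the divergence of a field with zero integral, supported where $f\ge c$. So \eqref{K} gives $\|L\partial^\nu\chi\|_2\le C\sqrt s\le C\sigma$. By H\"older's inequality, both $|c_\nu(\psi)|$ and $\|R_n\psi/f\|_{L^p(f)}$ are at most $C\|\psi/f\|_{L^p(f)}$.

At most $ds^{1+\kappa}$ indices satisfy $\lambda_i>s^{-\kappa}$, and $R_n\psi$ has zero integral. We apply the von Bahr--Esseen inequality \cite{vBE}, which states that $\E|\sum X_i|^p\le2\sum\E|X_i|^p$ for independent centered variables and $1\le p\le2$. It gives
\[
\|L'\psi\|_p\le C\sigma\|\psi/f\|_{L^p(f)} .
\]
This proves the bound for $\C_1$.

Applying the last inequality in one variable at a time shows that $L_1'\otimes L_2'$ contributes at most $C\sigma^2\nn u_p$ to $\C_2(u)$. For the three other products, expand $u$ in Hermite functions of $x$ and $y$. The coefficients decrease rapidly in $L^1(dZ)$, while the seminorms of the Hermite functions grow polynomially. By \eqref{small}, these products contribute at most $s\|u\|_*$.
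\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{s:proof}

By Proposition \ref{reg}, Section \ref{s:proj} applies to $f=f_t$ uniformly in $t$. Let $w_k^\circ$ and $u_{k,a}$ be the functions obtained from $w_k$ as in \eqref{split}. Lemmas \ref{duhamel}, \ref{randomP} and \ref{reduce} give
\begin{equation}\label{key}
\sup_t\|\Delta_{N,s}(t)\|_{L^1}\le\frac CN\sum_{k=2}^M\int_0^\infty\Big(\C_2(w_k^\circ)+\sqrt s\sum_a\C_1(u_{k,a})+s\|w_k\|_*\Big)d\tau ,
\end{equation}
provided that the integrand is read as any measurable majorant. It remains to compare $w_k$ with $f\otimes f$.

\subsection{The size of chaos}

\begin{lemma}\label{gain}
Let $\Gamma$ be a tree with $m$ collisions, $0<\ve<1$ and $h=\min(t,1)$. Then, pointwise,
\[
Q_\Gamma(f_t)\le C_{\Gamma,\ve}\,(h^{-m}f_t)^{1-\ve}.
\]
\end{lemma}

\begin{proof}
By time $u\le1$, the branching process has performed exactly the collisions of $\Gamma$ with probability at least $cu^m$. Fix $v$. By \eqref{wild},
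\[
0\le\phi(r):=r^mQ_\Gamma(f_{t-hr})(v)\le Ch^{-m}f_t(v)\qquad(0\le r\le1).
\]
By Proposition \ref{reg}, the derivatives of $\phi$ are bounded uniformly in $t$ and $v$. Now apply \eqref{interp} to $\phi^{(m)}(0)=m!\,Q_\Gamma(f_t)(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose $1<p<2$ and $\kappa>0$ with $2(1+\kappa)/p\le1+\ve$. By \eqref{key}, \eqref{holder} and Lemma \ref{Lp}, it suffices to bound $\nn{w_k(t)}_p$ by an integrable function of $t$.

The function $w_k$ is a finite linear combination of non-negative functions, each bounded in $\S$. Their one-particle marginals are either $f_t$ or $Q_\Gamma(f_t)$, with $\Gamma$ a single collision. By \eqref{interp}, applied in all variables but one, such a function is at most a constant times any power less than $1$ of each of its one-particle marginals. Lemma \ref{gain} then gives, for every $0<\delta<1$,
\[
|w_k(x,y,Z)|\le C_\delta\big(h^{-1}\min(f_t(x),f_t(y))\big)^{1-\delta}.
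\]
Hence $f_t(x)f_t(y)\ge ch^2|w_k|^{2/(1-\delta)}$, and
\[
\frac{|w_k|^p}{(f_t(x)f_t(y))^{p-1}}\le Ch^{-2(p-1)}|w_k|^q,\qquad q=p-\frac{2(p-1)}{1-\delta}.
\]
Since $p<2$, we have $q>0$ for small $\delta$. As $w_k$ decays exponentially in $\S$, we obtain $\nn{w_k(t)}_p\le Ch^{-2(p-1)/p}e^{-ct}$. This is integrable because $2(p-1)/p<1$.
\end{proof}

\subsection{Tails of the solution}
For the rest of this section, the assumptions of Theorem \ref{thm2} are in force. We may take $c_0<1<C_0$.

The function $y(t)=\E\,C_0^{n(t)}$ solves $y'=\sum_KK\beta_K(y^K-y)$, so it is bounded on some interval $[0,t_0]$ with $0<t_0\le1$. Since $A_\#\gamma_\theta^{\otimes n}=\gamma_\theta$ whenever $AA^{\mathsf T}=\Id$, formula \eqref{wild} gives
\begin{equation}\label{short}
c\gamma_{\theta_-}\le f_t\le C\gamma_{\theta_+}\qquad(0\le t\le t_0).
\end{equation}
At later times the temperature of the tails may rise, and we use the following substitute.

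\begin{lemma}\label{gauss}
There are $c,C,r_0>0$ such that, for all $t\ge0$, $v\in\R^d$ and $r\ge r_0$,
\begin{gather}
f_t(v)\ge ce^{-C|v|^2},\qquad f_t(\{|v|\ge r\})\le Ce^{-cr^2},\label{LU}\\
f_t(\{v^1\ge r\})\le e^{-cr^2}f_t(\{v^1\ge r/\sqrt2\}).\label{dil}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{wild}, it suffices to prove these bounds for the law of $AX$, uniformly in $A$. Here $AA^{\mathsf T}=\Id$, and $X=(X_\ell)$ has independent entries with law $f_0$.

Let $\Lambda(\xi)=\log\int e^{\xi\cdot v}f_0\,dv$. Since $f_0$ is centered and satisfies \eqref{trap}, we have $\Lambda(\xi)\le C|\xi|^2$. The upper bound in \eqref{LU} follows from Chernoff's inequality.

For the lower bound, write $f_0=c_0\gamma_{\theta_-}+(1-c_0)f'$, where $f'$ is a centered probability density. Let $S$ be the random set of entries drawn from the Gaussian part, and put $\Sigma=\sum_{\ell\in S}A_\ell A_\ell^{\mathsf T}\le\Id$. The Cauchy--Binet formula gives $\E\det\Sigma\ge c_0^d$. So $\Sigma\ge\frac12c_0^d\,\Id$ with probability at least $\frac12c_0^d$. Given $S$, the vector $AX$ is the sum of a Gaussian with covariance $\theta_-\Sigma$ and an independent centered vector of bounded variance. The lower bound follows.

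We turn to \eqref{dil}. The Legendre transform of $\Lambda$ satisfies
\[
\Lambda^*(x)\ge c|x|^2,\qquad \Lambda^*(x)\ge\frac{|x|^2}{2\theta_+}-C .
\]
Choose $\lambda>0$ with $1/2<\lambda^2<\theta_-/\theta_+$; note that $\lambda<1$. We claim that there is $\delta>0$ such that, for each $x$, some law $\nu_x$ has mean $\lambda x$, uniformly bounded covariance, and relative entropy
\[
\operatorname{Ent}(\nu_x|f_0)\le(1-\delta)\Lambda^*(x).
\]
For large $|x|$, take $\gamma_{\theta_-}(\cdot-\lambda x)$, whose relative entropy is at most $C+\lambda^2|x|^2/(2\theta_-)$. For $x$ in the remaining compact set, take the exponential tilt of $f_0$ with mean $\lambda x$. Its relative entropy is $\Lambda^*(\lambda x)\le\lambda\Lambda^*(x)$.

The first coordinate of $AX$ is $Y=\sum a_\ell\cdot X_\ell$, with $\sum|a_\ell|^2=1$. Choose $\mu\ge0$ so that the points $x_\ell=\nabla\Lambda(\mu a_\ell)$ satisfy $\sum a_\ell\cdot x_\ell=r$. Put $F=\sum\Lambda^*(x_\ell)\ge cr^2$. Chernoff's inequality gives $\P(Y\ge r)\le e^{-F}$.

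Under $\nu=\bigotimes\nu_{x_\ell}$, the variable $Y$ has mean $\lambda r$ and bounded variance. So the event $\mathcal E=\{Y\ge r/\sqrt2\}$ satisfies $\nu(\mathcal E)\ge1-C/r^2$. The entropy inequality
\[
\nu(\mathcal E)\log\frac1{\P(\mathcal E)}\le\operatorname{Ent}(\nu|\P)+\log2
\]
now gives $\P(\mathcal E)\ge e^{-(1-\delta/2)F}$ for $r\ge r_0$. Thus $\P(Y\ge r)\le e^{-\delta F/2}\,\P(\mathcal E)$.
\end{proof}

Put $\Theta_{n,t}(r)=f_t^{\otimes n}(\{|V|\ge r\})$. The next lemma compares the probability that $n$ particles carry a given energy with the density of two particles sharing it.

\begin{lemma}\label{tails}
For every $n$ there are $\delta,C>0$ such that
\begin{equation}\label{T}
\Theta_{n,t}\big((1-\delta)|(x,y)|\big)^{2-\delta}\le Cf_t(x)f_t(y)\qquad(t\ge0,\ x,y\in\R^d).
\end{equation}
\end{lemma}

\begin{proof}
For $t\le t_0$, this follows from \eqref{short} and $\theta_+<2\theta_-$. Suppose that it fails for $t\ge t_0$. Then there are $t_j\ge t_0$ and $x_j,y_j$ that violate \eqref{T} with $\delta=1/j$ and $C=j$. By \eqref{LU}, $R_j=|(x_j,y_j)|\to\infty$. We may assume that $(x_j,y_j)/R_j\to(x_*,y_*)$.

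Let $\mu_j$ be the image of $f_{t_j}$ under $v\mapsto v/R_j$. By \eqref{LU}, these measures are exponentially tight at speed $R_j^2$. Hence a subsequence satisfies a large deviation principle \cite[Lemma 4.1.23]{DZ}. That is, there is $\J:\R^d\to[0,\infty]$ with compact sublevel sets such that
\[
\liminf R_j^{-2}\log\mu_j(U)\ge-\inf_U\J,\qquad \limsup R_j^{-2}\log\mu_j(F)\le-\inf_F\J
\]
for open $U$ and closed $F$. The measures $\mu_j^{\otimes n}$ then satisfy the same principle with $\sum_i\J(v_i)$. By \eqref{LU}, $\J(v)\le C|v|^2$.

\smallskip
\textit{Step One.} We claim that if $u_j\to u$ and $|u|^2<|x|^2+|y|^2$, then
\begin{equation}\label{spread}
\liminf R_j^{-2}\log f_{t_j}(R_ju_j)\ge-\J(x)-\J(y).
\end{equation}
Take the tree $\Gamma$ and the matrix given by \textbf{(H5)}, and let $\eta>0$ be small. With positive probability, $A_\Gamma$ is within $\eta$ of this matrix. In that case write $A'$ for the two distinguished blocks and $A''$ for the others. We have $A''A''^{\mathsf T}=\Id-A'A'^{\mathsf T}\ge c\,\Id$.

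By \eqref{LU}, the image under $A''$ of a tensor power of $f_{t_j}$ has density at least $ce^{-C|\cdot|^2}$, with constants independent of $j$ and $\eta$. If $v\in R_jB(x,\eta)$ and $v'\in R_jB(y,\eta)$, then $|R_ju_j-A'(v,v')|\le C\eta R_j$ for large $j$. Therefore
\[
Q_\Gamma(f_{t_j})(R_ju_j)\ge c_\eta\,e^{-C\eta^2R_j^2}\,\mu_j(B(x,\eta))\,\mu_j(B(y,\eta)).
\]
Apply Lemma \ref{gain} and the large deviation lower bound. Letting $\eta,\ve\to0$ gives \eqref{spread}.

\smallskip
\textit{Step Two.} Since the sequence $u_j$ is arbitrary, \eqref{spread} holds uniformly on small closed balls around $u$. The large deviation upper bound and lower semicontinuity then give
\[
\J(u)\le\J(x)+\J(y)\qquad\text{whenever }|u|^2<|x|^2+|y|^2 .
\]
Letting $y\to0$, we see that $\J(v)=\Phi(|v|^2)$ with $\Phi$ non-decreasing. The same inequality and the bound $\Phi(e)\le Ce$ show that $\Phi$ is Lipschitz, and then that it is subadditive.

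Taking $x=u$ and $y\to0$ in \eqref{spread} gives
\[
\liminf R_j^{-2}\log\big(f_{t_j}(x_j)f_{t_j}(y_j)\big)\ge-\Phi(|x_*|^2)-\Phi(|y_*|^2)\ge-\Phi(1)-\Phi(\tfrac12),
\]
because $|x_*|^2+|y_*|^2=1$. On the other hand, subadditivity and continuity give
\[
\limsup R_j^{-2}\log\Theta_{n,t_j}\big((1-\tfrac1j)R_j\big)\le-\Phi(1).
\]
The failure of \eqref{T} thus forces $\Phi(1)\le\Phi(\frac12)$. But \eqref{dil} with $r=R_j$ gives $\Phi(1)\ge\Phi(\frac12)+c$, a contradiction.
\end{proof}

\subsection{The optimal rate}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
Call a family $(u_t)_{t\ge0}$ \emph{tame} if it is bounded in $\S$ and there is $n$ such that, for every $0<\ve<1$,
\[
|u_t(V)|\le C_\ve\,\Theta_{n,t}\big((1-\ve)|V|\big)^{1-\ve}.
\]
By \eqref{LU}, this bound is automatic for bounded $|V|$. So replacing $|V|$ by $|V|-C$ on the right gives the same notion.

By \eqref{interp}, $f_t$ is tame, and so are derivatives of tame families. Tameness is preserved by sums and by $\bar T_K$. It is preserved by tensor products, because
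\[
\Theta_{n,t}(r)\,\Theta_{n',t}(r')\le\Theta_{n+n',t}\big(\sqrt{r^2+r'^2}\,\big).
\]

It is also preserved by multiplication by polynomials, by integration in some of the variables, and by $H$. Indeed, $|u_t|\le C_{m,\ve}(1+|V|)^{-m}|u_t|^{1-\ve}$ for all $m$, and the result of each of these operations at $V$ involves only values of $u_t$ at points of norm at least $|V|-C$. For $H_a$ and $v^a>0$, one integrates from $+\infty$ to see this.

It follows that $(\HH\otimes\HH)w_k^\circ$ and $f\otimes\HH u_{k,a}$ are tame. They also decay exponentially in $\S$. Let $u$ be either of them. Lemma \ref{tails} gives $|u|^{2-\delta/2}\le Cf_t(x)f_t(y)$, and so
\[
\nn u_2\le C\int\Big(\iint|u|^{\delta/2}\,dx\,dy\Big)^{1/2}dZ\le Ce^{-ct}.
\]
By Lemma \ref{L2}, the integrand in \eqref{key} is at most $Cse^{-c\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
Conservation of energy gives $\int|V|^4h_K=0$ and $\int|v|^2w_{K,1}=0$. Expanding $|V|^4$, we find
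\[
\int|v|^4Q(f_0)\,dv=-2\iint|x|^2|y|^2w_2(0)\,dx\,dy .
\]
So $w_2(0)\ne0$. By polarization, there is a bounded real function $\phi$ with $\int(\phi\otimes\phi)\,w_2(0)\ne0$. Put
\[
\zeta=e^{i\eta\phi/\sqrt s},\qquad\vp=\zeta^{\otimes s},\qquad a_\tau=\int\zeta f_\tau,\qquad b_\tau=a_\tau^{-2}\int(\zeta-1)^{\otimes2}w_2(\tau).
\]
Fix $\eta>0$ small. Taylor's formula gives, uniformly in $s$,
\[
|a_\tau|^s\ge\tfrac12,\qquad s|b_0|\ge c,\qquad s|b_\tau|\le C,\qquad s|b_\tau-b_0|\le C\tau .
\]

Let $\tau\le t\le t_0$. By \eqref{short} and $\theta_+<2\theta_-$, the functions $w_k/f_\tau^{\otimes k}$ are bounded in $L^2(f_\tau^{\otimes k})$. By orthogonality,
\begin{equation}\label{orth}
\Big\|\sum_{I\in\mathcal F}[w_k]_I\Big\|_{L^1}\le C|\mathcal F|^{1/2}\qquad\text{for every }\mathcal F\subset\I(k).
\end{equation}
In particular $\|\mathcal R_\tau\|_{L^1}\le C$.

Let $O$, $D$ and $J$ refer to a time interval of length $t-\tau$. By Lemma \ref{duhamel},
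\[
\int\vp\,\Delta_{N,s}(t)=\int_0^t\E\int\vp(\pi OV)\,\mathcal R_\tau(V)\,dV\,d\tau .
\]
A term $[w_k]_I$ contributes nothing unless $I\subset J\cup D$. By \eqref{orth} and \eqref{cluster}, the terms with $I$ meeting $D$ contribute at most
\[
\frac CN\,\E\sqrt{|D|(s+|D|)}\le C\sqrt t\,\frac sN
\]
to the expectation. The terms with $I\subset J$ and $k\ge3$ contribute at most $C\sum_{k\ge3}N^{1-k}s^{k/2}\le CsN^{-3/2}$. The terms with $I\subset J$ and $k=2$ contribute exactly
\[
b_\tau\,\E\Big[\frac{|J|(|J|-1)}{N-1}\int\vp(\pi OV)\,f_\tau^{\otimes N}\,dV\Big].
\]
Replacing $|J|$ by $s$ and $b_\tau$ by $b_0$ costs $O(ts/N)$. Lemma \ref{duhamel}, started at time $\tau$, gives $\E\int\vp(\pi OV)f_\tau^{\otimes N}=a_t^s+O(t)$. Altogether,
\[
\int\vp\,\Delta_{N,s}(t)=t\,\frac{s(s-1)}{N-1}\,b_0\,a_t^s+O\Big(\frac{ts}N\big(\sqrt t+N^{-1/2}\big)\Big).
\]
For $s\ge2$ the first term has modulus at least $cts/N$. Since $|\vp|=1$, it remains to choose $t$ small and $N_0$ large.
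\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{s:counter}

The examples contain rare fast particles. When one of them hits a slow particle, the outgoing pair lies near a circle, a region to which $f_t\otimes f_t$ gives very little mass.

In Kac's model, \eqref{boltz} reads $\partial_tf=2Q^+(f,f)-2f$. Here $Q^+(f,f')$ is the image of $f\otimes f'$ under $(x,y)\mapsto x\cos\vartheta+y\sin\vartheta$, averaged over a uniform angle $\vartheta$. With $G=\bar T_2f^{\otimes2}$ and $q=Q^+(f,f)$, we have
\[
w_2=G+f\otimes f-q\otimes f-f\otimes q .
\]
A \emph{weight} is an even function $W\ge1$, non-decreasing in $|v|$, such that $W(\sqrt{x^2+y^2})\le W(x)W(y)$. For a weight and non-negative $f,f'$,
\begin{equation}\label{weight}
\int WQ^+(f,f')\le\int Wf\int Wf' .
\end{equation}

\begin{lemma}\label{bump}
Fix $t>0$, $B\ge1$ and $0<\lambda<1/\sqrt2$. There are $c,R_0>0$, depending only on these numbers, with the following property. Let $R\ge R_0$, $0<p\le1/R$ and $Y=[\lambda R,\sqrt{1-\lambda^2}\,R]$. Suppose that
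\[
f_0([-1,1])\ge\frac1B,\qquad f_0([R,R+1])\ge\frac p2,\qquad f_0(Y)\le\frac pR .
\]
Suppose also that some weight satisfies $W(\lambda R)\ge1/(Bp)$ and $\int Wf_\tau\le B$ for $0\le\tau\le t$. Then, for $s=\lceil R^{1/5}/p\rceil$,
\[
\liminf_{N\to\infty}N\|\Delta_{N,s}(t)\|_{L^1}\ge csR^{1/5}.
\]
\end{lemma}

\begin{proof}
Constants in this proof depend only on $t,B,\lambda$.

\smallskip
\textit{Step One: the limit $N\to\infty$.}
In Lemma \ref{duhamel}, only pairs in the backward cluster contribute to the marginal. As in \cite{GM}, the cluster can be coupled with $s$ independent branching processes so that its size is at most their total number of blocks, and so that they coincide with probability tending to $1$. Dominated convergence gives
\[
N\Delta_{N,s}(t)\longrightarrow\sum_{i\le s}[\psi_1]_i+\sum_{i\ne j\le s}[\psi_2]_{ij}\qquad\text{in }L^1(\R^s),
\]
with brackets relative to $f_t$.

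The function $\psi_1$ comes from pairs in the same tree, and $\|\psi_1\|_{L^1}\le C$. Pairs in different trees give
\[
\psi_2=\int_0^t(\mathcal L_\tau\otimes\mathcal L_\tau)\,w_2(\tau)\,d\tau,\qquad
\mathcal L_\tau\psi=\E\sum_{\ell\le n(t-\tau)}A(t-\tau)_\#[\psi]_\ell ,
\]
where the last brackets are relative to $f_\tau$.

Differentiating \eqref{wild} with respect to the datum shows that $\mathcal L_\tau$ is the propagator, from time $\tau$ to time $t$, of the equation $\partial_u\psi=4Q^+(f_u,\psi)-2\psi$. It multiplies integrals by $e^{2(t-\tau)}$, so $\psi_2$ has zero integral in each variable. For $\psi\ge0$ we have $\mathcal L_\tau\psi\ge e^{-2t}\psi$, and \eqref{weight} gives $\int W\mathcal L_\tau\psi\le C\int W\psi$.

\smallskip
\textit{Step Two: the mass near the circle.}
By Markov's inequality, each of $f_\tau$, $\mathcal L_\tau f_\tau$ and $\mathcal L_\tau q_\tau$ gives mass at most $Cp$ to $\{|v|\ge\lambda R\}$. Likewise $f_\tau^{\otimes2}(\{|V|\ge\lambda R\})\le Cp$. Put
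\[
\mathcal A=\{(x,y)\in Y^2:\ R\le|(x,y)|\le R+2\}.
\]
For large $R$, a fixed fraction of each circle of radius in $[R,R+2]$ lies in $Y^2$. Since $f_\tau\ge e^{-2t}f_0$, we get $G_\tau(\mathcal A)\ge cp$. The two negative terms of $w_2$ contribute at most $Cp^2$ on $Y^2$. Hence, for large $R$,
\begin{equation}\label{psi2}
\psi_2(\mathcal A)\ge cp,\qquad\int_{Y^2}|\psi_2|\le Cp .
\end{equation}

The sections $\mathcal A_x$ are intervals of length at most $C$ contained in $Y$. For $r\ge\lambda R$, the probability that $r\cos\vartheta$ lies in such an interval is at most $CR^{-1/2}$. So $q_\tau(\mathcal A_x)\le CpR^{-1/2}$. As $f_t\le f_0+2\int_0^tq_\tau\,d\tau$, we obtain
\begin{equation}\label{thin}
\sup_xf_t(\mathcal A_x)\le CpR^{-1/2},\qquad f_t^{\otimes2}(\mathcal A)\le Cp^2R^{-1/2}.
\end{equation}

\textit{Step Three: the test function.}
Let $\vp$ be the indicator of the event that $(v_i,v_j)\in\mathcal A$ for some $i\ne j\le s$. Let $\Psi(x,y)$ be its integral against $f_t^{\otimes(s-2)}$, with $(v_1,v_2)=(x,y)$. By \eqref{thin} and the union bound,
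\[
|\Psi-\mathbf 1_{\mathcal A}|\le C(s^2p^2+sp)R^{-1/2}\le CR^{-1/10}.
\]
Put $\tilde\Psi(x,y)=\Psi(x,y)-\Psi(x,0)-\Psi(0,y)+\Psi(0,0)$. This function obeys the same bound. It vanishes outside $Y^2$, because a velocity outside $Y$ has no effect on $\vp$.

Since $\psi_2$ has zero marginals, \eqref{psi2} gives $\int\Psi\psi_2=\int\tilde\Psi\psi_2\ge cp/2$ for large $R$. Testing the limit of Step One against $\vp$, we see that its $L^1$ norm is at least $\frac12cp\,s(s-1)-Cs$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\chi_0$ be a smooth probability density supported in $[0,1]$. We take
\[
f_0(v)=\Big(1-\sum_mp_m\Big)\gamma_\theta(v)+\frac12\sum_{m\ge1}p_m\,\chi_0(|v|-R_m),
\]
and choose $2\le R_1<R_2<\cdots$ inductively. The growth will be fast enough to ensure that
\[
\sum_mp_m\le\tfrac12,\qquad p_{m+1}\le p_m/2,\qquad \lambda R_m>R_{m-1}+1,\qquad p_m\le1/R_m .
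\]
In both parts $f_0$ is even and belongs to $\S$. The point is that the parameters $t$ and $B$ of Lemma \ref{bump} can be fixed before $R_m$ is chosen.

\smallskip
(a) Take $\theta=1$, $\lambda=1/2$, $p_m=R_m^{-2m}$ and $W_m=(1+v^2)^m$. Then $\int W_mf_0$ is bounded in terms of $m$ and $R_1,\dots,R_{m-1}$ alone. By \eqref{wild}, $\int W_mf_\tau\le\E[n(\tau)^m]\int W_mf_0$. So for large $R_m$, Lemma \ref{bump} applies with a constant $c_m$ independent of $R_m$ and of the later choices.

The corresponding $s_m$ satisfies $R_m\le s_m\le2R_m^{2m+1}$. We may therefore choose $R_m$ so large that $c_mR_m^{1/5}\ge m\,g(s_m)$.

\smallskip
(b) Since $\theta_+>2\theta_-$, there are $\kappa<1/(2\theta_-)$ and $\lambda<1/\sqrt2$ with $\kappa\lambda^2>1/(2\theta_+)$. Take
\[
\theta=\theta_-,\qquad p_m=e^{-(R_m+1)^2/(2\theta_+)},\qquad W_m=\min\big(e^{\kappa v^2},1/p_m\big).
\]
Then \eqref{trap} holds. For large $R_m$ we have $W_m(\lambda R_m)=1/p_m$ and $\gamma_{\theta_-}([\lambda R_m,\infty))\le p_m/R_m$.

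Moreover $\int W_mf_0\le B_m/2$, where $B_m$ depends only on $R_1,\dots,R_{m-1}$. Indeed, the bumps with index at least $m$ contribute at most $2$. We take $B_m$ large enough that $f_0([-1,1])\ge1/B_m$. By \eqref{weight}, the function $y=\int W_mf_\tau$ satisfies $y'\le2y^2$. Hence $y\le B_m$ up to time $t_m=1/(2B_m)$.

Lemma \ref{bump} applies at time $t_m$, and we choose $R_m$ so large that $c_mR_m^{1/5}\ge m$.
\end{proof}

\section{Regularity and relaxation}\label{s:reg}

\begin{proof}[Proof of Proposition \ref{reg}]
For $\xi\in\R^d$, write $(\xi_1,\dots,\xi_K)=T_K^{\mathsf T}(\xi,0,\dots,0)$, so that $\sum_j|\xi_j|^2=|\xi|^2$. Put
\[
\kappa_n=\sup_{|\xi|=1}\sum_KK\beta_K\,\E\Big(\sum_j|\xi_j|^n-1\Big).
\]
By \textbf{(H2)}, \textbf{(H4)} and compactness, $\kappa_n\le\kappa_3<0$ for $n\ge3$.

\smallskip
\textit{Step One: bounds in $\S$.}
The moments $m_n(t)=\sup_{|\xi|=1}\int|\xi\cdot v|^nf_t$ are locally bounded by \eqref{wild}. Conservation of energy bounds $m_1$ and $m_2$ uniformly. Let $n\ge3$, and suppose that the lower moments are uniformly bounded. Expanding $(\sum_j|\xi_j\cdot v_j|)^n$ in Duhamel's formula gives
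\[
m_n(t)\le e^{-\alpha t}m_n(0)+\int_0^te^{-\alpha(t-\tau)}\big((\alpha+\kappa_3)m_n(\tau)+C\big)\,d\tau .
\]
By Gr\"onwall's lemma, $m_n$ is uniformly bounded. Without \textbf{(H4)}, the local bounds remain valid.

Next, $\nabla_\xi^n(A_\#F)=A_\#\nabla_{A^{\mathsf T}\xi}^nF$ and $|A^{\mathsf T}\xi|=|\xi|$. Lemma \ref{deriv}, applied with $f=f_0$, and formula \eqref{wild} bound $f_t$ in every $W^{n,1}$, hence in every $C^n$. Together with the moment bounds and \eqref{interp}, this bounds $f_t$ in $\S$. The time derivatives are bounded because $Q$ is a continuous polynomial map on $\S$.

\smallskip
\textit{Step Two: the first two moments.}
Let $\mathsf Jv=(v,\dots,v)\in\R^{dK}$. The mean $\bar v$ of $f_t$ satisfies
\[
\dot{\bar v}=-\mathcal M_1\bar v,\qquad\mathcal M_1=\sum_K\beta_K\,\mathsf J^{\mathsf T}(\Id-\E T_K)\,\mathsf J .
\]
This matrix is symmetric, and $\langle v,\mathcal M_1v\rangle=\frac12\sum_K\beta_K\E|T_K\mathsf Jv-\mathsf Jv|^2$. So $\bar v$ converges exponentially to a vector $v_\infty$ with $T_K\mathsf Jv_\infty=\mathsf Jv_\infty$ almost surely. Translation by $v_\infty$ commutes with the collisions, so we may assume that $v_\infty=0$.

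For a symmetric matrix $S$, let $\mathsf DS=\operatorname{diag}(S,\dots,S)$, and let $\mathsf D^*$ be the adjoint of $\mathsf D$ for the Hilbert--Schmidt product. The matrix $S=\int vv^{\mathsf T}f_t$ satisfies
\[
\dot S=-\mathcal M_2S+O(|\bar v|^2),\qquad\mathcal M_2S=\sum_K\beta_K\,\mathsf D^*\big(\mathsf DS-\E[T_K(\mathsf DS)T_K^{\mathsf T}]\big).
\]
Again $\mathcal M_2$ is symmetric, and $\langle S,\mathcal M_2S\rangle=\frac12\sum_K\beta_K\E\|T_K(\mathsf DS)T_K^{\mathsf T}-\mathsf DS\|_{\mathrm{HS}}^2$. So $S$ converges exponentially to a matrix $S_\infty$ with $T_K(\mathsf DS_\infty)T_K^{\mathsf T}=\mathsf DS_\infty$ almost surely.

Let $\gamma$ be the centered Gaussian measure with covariance $S_\infty$. Then $\gamma^{\otimes K}$ is invariant under $T_K$, and $\gamma$ is a stationary solution.

\smallskip
\textit{Step Three: relaxation.}
Put $d_n(g,g')=\sup_{\xi\ne0}|\hat g(\xi)-\hat g'(\xi)|/|\xi|^n$. The branching process satisfies $\E\sum_\ell|A_\ell(u)^{\mathsf T}\xi|^n\le e^{\kappa_nu}|\xi|^n$. By \eqref{wild}, the flow over a time $u$ multiplies $d_n$ by at most $e^{\kappa_nu}$.

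Let $\gamma'$ be the Gaussian with the mean and covariance of $f_t$. Then $d_3(f_t,\gamma')\le C$ by Step One, and $d_1(\gamma',\gamma)\le Ce^{-ct}$ by Step Two. Hence
\[
|\hat f_{t+u}(\xi)-\hat\gamma(\xi)|\le Ce^{\kappa_3u}|\xi|^3+Ce^{\kappa_1u-ct}|\xi| .
\]
Taking $u$ to be a small multiple of $t$, we get $|\hat f_t(\xi)-\hat\gamma(\xi)|\le Ce^{-ct}(1+|\xi|)^3$ with a smaller $c$.

Since $\gamma^{\otimes K}$ is invariant, the same bound holds for $|\hat h_K|$. As $\hat h_K$ is bounded in $\S$, it follows that $\|h_K\|_{L^\infty}\le C\|\hat h_K\|_{L^1}\le Ce^{-ct/2}$. By \eqref{interp}, every seminorm of $h_K$ decays exponentially.
\end{proof}

\end{document}
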